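\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\begin{document}
\title{\textbf{Nonexistence of Transform Waves, and Exact Solutions, for Space-time Fractional EW and Modified EW Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The space-time fractional EW and modified EW equations with the modified Riemann-Liouville derivative are treated without the chain rule, which fails for this derivative. All continuous solutions of the form given by the fractional complex transform are determined: unless both orders equal one, they are constant. An algebraic independence theorem shows further that, for irrational orders, transform waves with $\sech$, $\tanh$ or elliptic profiles satisfy no polynomial fractional equation at all. Exact bright and singular solutions are then constructed. The distance from the exact bright solution to the published $\sech$ formula is of order exactly $1-\alpha$ as the order $\alpha$ tends to one.
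\end{abstract}

\section{Introduction}
Fractional derivatives bring memory and nonlocal interaction into differential equations \cite{skm}, and most classical nonlinear wave equations now have fractional versions. A basic question about each version is what becomes of its solitary waves.

The equal-width (EW) equation $u_t+\epsilon(u^2)_x-\delta u_{xxt}=0$ of Morrison, Meiss and Cary \cite{morrison} has $\sech^2$ solitary waves. The modified EW equation, in which $u^3$ replaces $u^2$, has $\sech$ waves. Korkmaz \cite{korkmaz} replaced the derivatives in both equations by Jumarie's modified Riemann-Liouville derivative (MRLD) \cite{jumarie} and reported bright and singular solutions. His tools were the fractional complex transform \cite{lihe} and a chain rule containing adjustable indices \cite{hel}. The same reduction has produced further formulas for these equations \cite{kaplan,hosseini}, for their coupled forms \cite{raslan}, and for many other models, see for example \cite{guner,cevikel}. There are also versions with the conformable derivative. That derivative is local \cite{abdelhakim}, and those versions are the classical equations in new variables.

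Liu \cite{liu1,liu2}, Tarasov \cite{tarasov}, and Cresson and Szafra\'nska \cite{cresson} showed that the chain rule behind the reduction is false, and individual published solutions have been challenged \cite{navickas,herzallah}. An invalid derivation does not settle the problem, however. The errors in the different terms might cancel, the constants might be readjusted, or a different profile might work. Nor does it tell us what the true solutions are.

The present study settles these points for the equation
\begin{equation}\label{E}
D_t^\alpha u+\epsilon D_x^\beta f(u)-\delta D_x^\beta D_x^\beta D_t^\alpha u=0,\qquad x,t\ge0,\quad 0<\alpha,\beta\le1 .
\end{equation}
Here $\epsilon,\delta$ are nonzero real numbers and $f$ is a polynomial of degree $m\ge2$. The equations of \cite{korkmaz} are the cases $\alpha=\beta$ with $f=u^2$ or $f=u^3$. As in the reduction used there, $D^{3\alpha}_{xxt}$ is read as a composition of three derivatives. The MRLD is
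\begin{equation}\label{def}
D^\gamma g=\frac{d}{dx}I^{1-\gamma}\big(g-g(0)\big),\qquad
I^\gamma g(x)=\frac1{\Gamma(\gamma)}\int_0^x(x-y)^{\gamma-1}g(y)\,dy ,
\end{equation}
with $D^1=d/dx$. It equals the Caputo derivative on absolutely continuous functions. By a \emph{transform wave} we mean a function
\begin{equation}\label{fct}
u=U(\xi),\qquad \xi=kX-cT,\qquad X=\frac{x^\beta}{\Gamma(1+\beta)},\quad T=\frac{t^\alpha}{\Gamma(1+\alpha)},
\end{equation}
with real $k,c\neq0$. Any phase shift is absorbed in $U$. The results are as follows.
\begin{itemize}
\item If $(\alpha,\beta)\ne(1,1)$, every continuous transform wave that solves \eqref{E}, even weakly and only near the origin, is constant (Theorem~\ref{t1}). In particular, the formulas of \cite{korkmaz} are not solutions for any $\alpha<1$.
\item If $U$ is a periodic meromorphic function that has poles and is regular at $0$, the fractional derivatives of \eqref{fct} are algebraically independent, under a sharp arithmetic condition on the orders (Theorem~\ref{t2}). This excludes such waves for all the usual evolution equations at once.
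\item For $\delta>0$ and $f=u^m$ there is an exact solution with the initial and boundary values of the bright soliton formula. On bounded time intervals its distance from the formula is comparable to $2-\alpha-\beta$ when this number is small (Theorem~\ref{t3}). Exact singular solutions, and global localized ones, exist for all orders (Theorem~\ref{t4}).
\end{itemize}

\section{Properties of the MRLD and the Method}
We abbreviate $D_x^\beta,I_x^\beta,D_t^\alpha,I_t^\alpha$ to $D_x,I_x,D_t,I_t$. Integer powers of these symbols denote repeated application. Functions are usually written in the variables $X,T$. Each property below is stated for $x$ and has a counterpart for $t$.

For continuous $g$ and $h$, the relation $D_xg=h$ is equivalent to $g=g(0)+I_xh$. The substitution $y=\sigma x$ in \eqref{def} gives
\begin{equation}\label{avg}
I_xg(X)=X\int_0^1g(\sigma^\beta X)\,\beta(1-\sigma)^{\beta-1}d\sigma,\qquad
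D_xg(X)=\int_0^1g'(\sigma^\beta X)\,d\mu_\beta(\sigma),
\end{equation}
the second formula for $g$ of class $C^1$ in $X$. Here
\[
d\mu_\beta=\frac{\sigma^{\beta-1}(1-\sigma)^{-\beta}}{\Gamma(\beta)\Gamma(1-\beta)}\,d\sigma
\]
is a probability measure of mean $\beta$, and $\mu_1$ is the unit mass at $1$. The average in \eqref{avg} is the correct replacement for the chain rule. It gives
\begin{equation}\label{power}
D_x\frac{X^{j+1}}{(j+1)!}=r_j\frac{X^j}{j!},\qquad
r_j=\int_0^1\sigma^{j\beta}d\mu_\beta=\frac{\Gamma((j+1)\beta)}{\Gamma(\beta)\Gamma(1+j\beta)}\sim\frac{(j\beta)^{\beta-1}}{\Gamma(\beta)} .
\end{equation}
The corresponding numbers for $D_t$ are denoted by $s_i$. Convergent power series in $X,T$ may be differentiated term by term.

On a compact interval $[0,x_*]$, the functions with continuous $D_xg$ form an algebra, and multiplication is continuous in the norm $\|g\|_\infty+\|D_xg\|_\infty$ (cf.\ \cite{vainikko}). Indeed, for $\beta<1$ an integration by parts in \eqref{def} gives
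\[
D_x(gh)=gD_xh+hD_xg-\frac1{\Gamma(1-\beta)}\Big(\frac{\Pi(x,0)}{x^\beta}+\beta\int_0^x\frac{\Pi(x,y)\,dy}{(x-y)^{1+\beta}}\Big),
\]
where $\Pi(x,y)=(g(x)-g(y))(h(x)-h(y))$, whenever $D_xg$ and $D_xh$ are polynomials in $x$. Since $|g(x)-g(y)|\le C\|D_xg\|_\infty|x-y|^\beta$, the assertion follows by approximation.

A \emph{classical solution} on $Q=[0,X_*]\times[0,T_*]$ is one for which $u$, $D_xf(u)$ and $D_x^jD_tu$, $j=0,1,2$, are continuous on $Q$. Put $u^0=u(\cdot,0)$. Applying $I_tI_x^2$ to \eqref{E} gives
\begin{equation}\label{W}
(\delta-I_x^2)(u-u^0)-\epsilon I_xI_tf(u)=\psi_0(T)+\psi_1(T)X .
\end{equation}
The same identity results if the three derivatives in \eqref{E} are taken in any other order. A \emph{weak solution} is a continuous $u$ that satisfies \eqref{W} for some $\psi_0,\psi_1$, which are then continuous. No differentiability is required.

Let $\mathcal H_\rho$ be the space of functions continuous on $\{X\in\C:|X|\le\rho\}\times[0,T_*]$ and holomorphic in $X$ for $|X|<\rho$.

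\begin{lemma}\label{volterra}
Let $\mathcal N(v)$ be built from $v$ and constants by finitely many sums, products and applications of $I_x$, $I_t$ and $\int_0^X$. Then $v=g+I_x\mathcal N(v)$ has at most one solution in $C(Q)$. If $g$ agrees for small $X$ with an element of some $\mathcal H_\rho$, then so does this solution, with a possibly smaller $\rho$.
\end{lemma}
\begin{proof}
In the norm $\sup e^{-\omega x}|v|$, the operator $I_x$ has norm at most $\omega^{-\beta}$. In the same norm, $\mathcal N$ is Lipschitz on uniformly bounded sets, with a constant independent of $\omega>0$. Taking $\omega$ large gives uniqueness.

By \eqref{avg}, $I_x$ has norm at most $\rho$ both on $\mathcal H_\rho$ and on $C([0,\rho]\times[0,T_*])$. Fix $M>\sup_Q|v|+2\|g\|_{\mathcal H_\rho}$. After $\rho$ is decreased, $v\mapsto g+I_x\mathcal N(v)$ is a contraction of the ball of radius $M$ in both spaces. Its fixed point in the first space restricts to its fixed point in the second, which is $v$.
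\end{proof}

\section{Transform waves for fractional EW and modified EW equations}
\subsection{Bright and other continuous profiles}
Let $(\alpha,\beta)\ne(1,1)$, and assume that \eqref{fct} is a weak solution on $Q$ with $U$ continuous, real or complex valued. We show in four steps that $u$ is constant.

\emph{Step 1: the equation at $t=0$.} The weighted norm above shows that $\delta-I_x^2$ is invertible on $C[0,X_*]$. By \eqref{W},
\[
\frac{u(\cdot,T)-u^0}{T}=\epsilon(\delta-I_x^2)^{-1}I_x\frac{I_tf(u)}T+\ell_T ,
\]
where $\ell_T$ lies in the two-dimensional space $(\delta-I_x^2)^{-1}\operatorname{span}\{1,X\}$. Let $T\to0$. The first term on the right converges uniformly, by \eqref{avg}. On compact subsets of $(0,X_*)$ we have $u(X,T)=u^0(X-cT/k)$ for small $T$, so the left side converges to $-(c/k)(u^0)'$ as a distribution. Hence $\ell_T$ converges as a distribution, and in a finite-dimensional space this implies uniform convergence. Therefore $z=(u^0)'$ is continuous on $[0,X_*]$ and
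\begin{equation}\label{t0}
\delta z=I_x^2z-\frac{\epsilon k}{c}I_xf\Big(U(0)+\int_0^Xz\Big)+\nu_0+\nu_1X
\end{equation}
with constants $\nu_0,\nu_1$.

\emph{Step 2: analyticity.} Lemma~\ref{volterra}, applied to \eqref{t0}, shows that $u^0$ is a convergent power series near $X=0$. The lemma then applies to \eqref{W}. It gives $\rho>0$ such that, for every $T\in[0,T_*]$, the function $u(\cdot,T)$ is analytic on $[0,\rho)$.

If $kc<0$, all values of $\xi$ have the sign of $k$, and $U(\xi)=u^0(\xi/k)$ for small $\xi$. If $kc>0$, fix $T_1\in(0,T_*]$ with $cT_1/k<\rho$ and write $U(\xi)=u((\xi+cT_1)/k,T_1)$. In both cases, near the corner $X=T=0$ there are convergent expansions
\[
U=\sum_n a_n\frac{\xi^n}{n!},\qquad f(U)=\sum_n b_n\frac{\xi^n}{n!}.
\]

\emph{Step 3: the coefficients.} Near the corner we may apply $D_x^2D_t$ to \eqref{W} and recover \eqref{E}. By \eqref{power}, the coefficient of $(kX)^j(-cT)^i/(j!\,i!)$ gives
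\begin{equation}\label{coef}
-c\,s_i\,a_{n+1}+\epsilon k\,r_j\,b_{n+1}+\delta ck^2s_i\,r_jr_{j+1}\,a_{n+3}=0,\qquad i+j=n .
\end{equation}
For integer orders these $n+1$ equations coincide. For fractional orders they do not.

Suppose $\beta<1$. Divide \eqref{coef} by $s_i$ and take $j=\lfloor\theta n\rfloor$ with $0<\theta<1$. As $n\to\infty$, the quantities $1$, $n^{\alpha-\beta}r_j/s_i$ and $n^{2-2\beta}r_jr_{j+1}$ tend to positive constant multiples of
\[
1,\qquad \theta^{\beta-1}(1-\theta)^{1-\alpha},\qquad\theta^{2\beta-2}.
\]
These functions have different orders at $\theta=0$, so they are linearly independent. Choose three values of $\theta$ at which their determinant is nonzero. For large $n$ the three corresponding equations force $a_{n+1}=0$. So the series for $U$ is a polynomial.

Suppose $\beta=1$ and $\alpha<1$. Then $r_j=1$, and $s_n<s_0=1$ for $n\ge1$. The choices $i=0$ and $i=n$ give $b_{n+1}=0$ and $a_{n+1}=\delta k^2a_{n+3}$ for $n\ge1$. Thus the series for $U$ is entire and $f(U)$ is a polynomial. Since $|U|^m\le C(1+|f(U)|)$, Liouville's theorem shows that $U$ is again a polynomial.

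If this polynomial had degree $d\ge1$, then $b_{md}\ne0$ and $a_{md}=a_{md+2}=0$, contradicting \eqref{coef} with $n=md-1$. Hence $u$ equals a constant $u_*$ near the corner.

\emph{Step 4: the whole rectangle.} Since $z=0$ near $X=0$, we have $\nu_0+\nu_1X=\epsilon kf(u_*)X/c$. So the zero function solves \eqref{t0}, and uniqueness gives $u^0\equiv u_*$.

Next, $U$ is analytic on each interval $\{kX-cT:0<X<\rho\}$, $0\le T\le T_*$. Intervals with nearby $T$ overlap, so $U=u_*$ on all of them. Hence the right side of \eqref{W} is $-\epsilon f(u_*)XT$, and the constant $u_*$ solves \eqref{W} with the same $u^0,\psi_0,\psi_1$. Uniqueness gives $u\equiv u_*$. Thus we have proved:

\begin{theorem}\label{t1}
Let $0<\alpha,\beta\le1$ with $(\alpha,\beta)\neq(1,1)$, let $\epsilon\delta\ne0$, and let $f$ be a polynomial of degree at least two. A transform wave \eqref{fct} with continuous profile is a weak solution of \eqref{E} on a rectangle $[0,X_*]\times[0,T_*]$ if and only if it is constant there.
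\end{theorem}

The parameters $k,c$ are arbitrary, so no choice of constant indices in the chain rule restores the bright solutions of \cite{korkmaz}. As a direct check, take $\alpha=\beta<1$, $f=u^2$ and $U=A\sech^2\xi$, with the values $\delta k^2=1/4$ and $\epsilon kA=3c/2$ found there. For $(i,j)=(1,0)$ the left side of \eqref{coef} is $cA(r_1-1)(4r_1+6)$, which is not zero.

\subsection{Singular profiles}
Let $\alpha,\beta<1$, $f=u^m$ and $U=A\csch^p(\xi-\xi_0)$ with $p\in\{1,2\}$, $A\ne0$ and $\xi_0$ real. If $\xi_0\ne0$, Theorem~\ref{t1} applies on a small rectangle.

The case in \cite{korkmaz} is $\xi_0=0$. If $kc>0$, then for each interior point of the quadrant one of the segments $[0,X]\times\{T\}$ and $\{X\}\times[0,T]$ meets the line $\xi=0$. The singularity there is not integrable, so $D_xf(u)$ or $D_tu$ is undefined. If $kc<0$, then $U'$ has one sign on the quadrant, and \eqref{avg} with Fatou's lemma gives $|D_tu|\to\infty$ as $X\to0$. Then $D_xD_tu$ is undefined. Thus the singular formulas are not solutions either.

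\section{Transform waves for general polynomial equations}
Assume that $U$ is meromorphic in $\C$, is holomorphic at $0$, and has infinitely many poles with the same principal part up to translation. Call such a profile \emph{admissible}. Every periodic meromorphic function that has a pole and is regular at $0$ is admissible. This covers nonconstant polynomials in $\tanh$ and $\sech$, nonconstant rational functions of $e^{\xi}$ bounded on the real line, and nonconstant elliptic functions regular at $0$.

By \eqref{power}, $D_x$ and $D_t$ act on $\C[[X,T]]$ and commute. Let $\mathcal A$ be the subring of formal series in $X$ whose coefficients are meromorphic functions of $T\in\C$, regular at $0$. It contains $X$, $T$ and the wave $u$ of \eqref{fct}, and it is closed under $D_x$. Suppose that
\begin{equation}\label{arith}
\alpha,\ 2\alpha,\ \dots,\ N\alpha\notin\mathbb Z .
\end{equation}
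We show that the functions $v_{ij}=D_t^iD_x^ju$, $1\le i\le N$, $j\ge0$, satisfy no polynomial relation over $\mathcal A$. The method is to continue a supposed relation analytically around the poles.

\subsection{Continuation around the poles}
Write $u=W(T+\kappa X)$, where $W(z)=U(-cz)$ and $\kappa=-k/c$. Then
\begin{equation}\label{vij}
v_{ij}=\sum_{q\ge0}c_{jq}X^q\,D_t^iW^{(j+q)}(T),\qquad c_{jq}=\frac{\kappa^{j+q}}{q!}\,r_qr_{q+1}\cdots r_{q+j-1}\ne0 .
\end{equation}
For a simple pole, \eqref{power} gives
\[
D_t^i\frac1{w-T}=\frac{\Phi_{i\alpha}(T/w)}{\Gamma(1+\alpha)^i\,w^{1+i}},\qquad
\Phi_\gamma(z)=\sum_{n\ge0}\frac{\Gamma(1+n\alpha+\gamma)}{\Gamma(1+n\alpha)}z^n .
\]
We need the following description of this Fox-Wright series.

\begin{lemma}\label{phi}
Let $\gamma>-1$ be a noninteger. Then $\Phi_\gamma$ extends holomorphically to $\C\setminus[1,\infty)$. The difference $\Phi_\gamma(z)-\alpha^{-1}\Gamma(1+\gamma)(1-z^{1/\alpha})^{-1-\gamma}$ extends holomorphically from $(0,1)$ to the sector $|\arg z|<\pi\alpha$.
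\end{lemma}
\begin{proof}
Put $y=z^{1/\alpha}$. For $-1<\gamma<0$, the beta integral gives
\[
\Phi_\gamma(z)=\int_0^1\frac{d\nu(\sigma)}{1-z\sigma^\alpha},\qquad
\frac{\Gamma(1+\gamma)}{(1-y)^{1+\gamma}}=\int_0^1\frac{d\nu(\sigma)}{1-y\sigma},\qquad
d\nu=\frac{\sigma^\gamma(1-\sigma)^{-\gamma-1}}{\Gamma(-\gamma)}d\sigma .
\]
The first formula proves the first assertion. The difference in the second assertion is $\int_0^1J(y\sigma)\,d\nu$, where $J(s)=(1-s^\alpha)^{-1}-\alpha^{-1}(1-s)^{-1}$. The poles at $s=1$ cancel, so $J$ is holomorphic in $\C\setminus(-\infty,0]$, and it is bounded near $0$. This proves the second assertion.

The operator $1+\gamma+\alpha z\partial_z=1+\gamma+y\partial_y$ raises $\gamma$ by one both in $\Phi_\gamma$ and in $\Gamma(1+\gamma)(1-y)^{-1-\gamma}$. The general case follows by induction.
\end{proof}

The principal part of $W$ at a pole $\zeta$ is $L_\zeta(\partial_w)(w-T)^{-1}|_{w=\zeta}$ for a nonzero polynomial $L_\zeta$. Choose an open sector $S$, with vertex $0$ and opening $\pi\alpha$, that contains an infinite set $Z$ of poles with the same polynomial $L_\zeta=L$. For $T,w\in S$ with $|T|<|w|$ put, with principal branches,
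\[
h_i(T,w)=\frac{\Gamma(1+i\alpha)}{\alpha\,\Gamma(1+\alpha)^i}\,w^{-1-i}\big(1-(T/w)^{1/\alpha}\big)^{-1-i\alpha}.
\]
Fix $R>0$ and let $S_R=S\cap\{|T|<R\}$. Subtracting from $W$ its principal parts in $|T|<R$ leaves a function holomorphic in that disc, and $D_t$ preserves this property. By Lemma~\ref{phi}, poles outside $S$ contribute functions holomorphic in $S$, and for small $T\in S$
\begin{equation}\label{split}
D_t^iW^{(l)}(T)=\sum_{\text{poles }\zeta\in S_R}(-\partial_w)^lL_\zeta(\partial_w)h_i(T,w)\big|_{w=\zeta}+(\text{holomorphic in }S_R).
\end{equation}
The term belonging to $\zeta$ is $(1-(T/\zeta)^{1/\alpha})^{-i\alpha}$ times a function meromorphic in $S$. The only zero of $1-(T/\zeta)^{1/\alpha}$ in $S$ is a simple one at $\zeta$. So a loop in $S$ that winds $n$ times around $\zeta$ multiplies this term by $\eta^{in}$, where $\eta=\exp(-2\pi\sqrt{-1}\,\alpha)$.

\subsection{Algebraic independence}
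Assume that $P(v)=0$, where $v$ is a finite list of the $v_{ij}$ and $P\ne0$ is a polynomial over $\mathcal A$. Its degree $d$ is at least one. The coefficients of $P$ involve countably many meromorphic functions of $T$. We can therefore fix a small $T_0\in S$ that is a pole of none of them, and at which the homogeneous part $P_d$ of degree $d$ remains nonzero.

Let $E\subset Z$ be finite and take $R$ with $E\subset S_R$. Choose a loop in $S_R$, based at $T_0$, with winding number one around the points of $E$ and zero around the other poles of $W$. Each coefficient of $X^n$ in $P(v)=0$ is a polynomial identity among finitely many functions \eqref{split} and finitely many meromorphic functions. It persists under continuation along the loop. Setting $T=T_0$ afterwards, we obtain over the field $\mathbb F=\C((X))$
\begin{equation}\label{shift}
P\Big(v+\sum_{\zeta\in E}y(\zeta)\Big)=0,\qquad
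y_{ij}(w)=(\eta^i-1)\sum_{q\ge0}c_{jq}X^q(-\partial_w)^{j+q}L(\partial_w)h_i(T_0,w).
\end{equation}

\begin{lemma}\label{span}
For every infinite $Z'\subset Z$, the vectors $y(\zeta)$, $\zeta\in Z'$, span the whole coordinate space over $\mathbb F$.
\end{lemma}
\begin{proof}
Suppose that $\sum Q_{ij}(X)y_{ij}(\zeta)=0$ for all $\zeta\in Z'$. After clearing denominators, $Q_{ij}\in\C[[X]]$. Define polynomials $\pi_{in}$ by
\begin{equation}\label{pi}
\sum_n\pi_{in}(\lambda)X^n=(\eta^i-1)\sum_jQ_{ij}(X)\sum_qc_{jq}X^q\lambda^{j+q}.
\end{equation}
For each $n$, the function
\[
F_n(w)=\sum_{i=1}^N\pi_{in}(-\partial_w)L(\partial_w)h_i(T_0,w)
\]
vanishes on $Z'$, which is unbounded. For $w\in S$ with $|w|>|T_0|$, it is an absolutely convergent series in the powers $w^{-l-l'/\alpha}$ with integers $l,l'\ge0$. Any bounded interval contains only finitely many of these exponents. After equal exponents are collected, the first nonzero term would dominate for large $w$. Hence $F_n\equiv0$.

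Now let $w\to T_0$ along the ray through $T_0$. If $\pi_{in}\ne0$, the $i$-th term of $F_n$ is asymptotic to a nonzero multiple of $(w-T_0)^{-1-i\alpha-d_i}$, where $d_i=\deg\pi_{in}+\deg L$. By \eqref{arith} these exponents are distinct, so the terms cannot cancel. Hence all $\pi_{in}$ vanish.

If $j$ were the least index with $Q_{ij}\ne0$ for some fixed $i$, the coefficient of $\lambda^j$ on the right of \eqref{pi} would be $(\eta^i-1)c_{j0}Q_{ij}$. This is nonzero by \eqref{arith}. So all $Q_{ij}$ vanish.
\end{proof}

Let $\widetilde P_d$ be the symmetric multilinear form of $P_d$. Take distinct $\zeta_1,\dots,\zeta_d\in Z$ and sum \eqref{shift} over the subsets $E$ of $\{\zeta_1,\dots,\zeta_d\}$ with signs $(-1)^{d-|E|}$. This is a finite difference of order $d$, and it gives
\[
d!\,\widetilde P_d\big(y(\zeta_1),\dots,y(\zeta_d)\big)=0 .
\]
By Lemma~\ref{span} the arguments may be replaced, one at a time, by arbitrary vectors. So $P_d$ vanishes at $T_0$, contrary to the choice of $T_0$. Thus we have proved:

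\begin{theorem}\label{t2}
Let $u$ be a transform wave with admissible profile, let $0<\beta\le1$, and assume \eqref{arith}. Then the functions $D_t^iD_x^ju$, $1\le i\le N$, $j\ge0$, are algebraically independent over $\mathcal A$. The same holds with the roles of $(x,\beta)$ and $(t,\alpha)$ exchanged.
\end{theorem}

Condition \eqref{arith} is necessary. If $n\alpha$ is an integer, then \eqref{power} gives
\begin{equation}\label{rat}
D_t^ng=\Gamma(1+\alpha)^{-n}\prod_{l=1}^{n\alpha}(l+\alpha T\partial_T)\Big[T^{-n}\Big(g-\sum_{q<n}g^{(q)}(0)\frac{T^q}{q!}\Big)\Big],
\end{equation}
so that $D_t^nu\in\mathcal A$.

\begin{corollary}
Let $u$ be a transform wave with admissible profile, considered on an arbitrarily small rectangle $Q$.
\begin{enumerate}
\item[(a)] For any $0<\alpha<1$ and $0<\beta\le1$, $u$ satisfies no equation $D_tu+\sum_{j=1}^MA_jD_x^jD_tu=A_0$ in which $A_0,\dots,A_M$ are built from $X,T,u$ and constants by sums, products and $D_x$.
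\item[(b)] If $\alpha$ and $\beta$ are irrational, then $X$, $T$ and all $D_t^iD_x^ju$, $i,j\ge0$, are algebraically independent over $\C$.
\item[(c)] If $U$ is also a rational function of $e^\xi$, then $u$ satisfies a nontrivial polynomial equation in the $D_t^iD_x^ju$ if and only if $\alpha$ or $\beta$ is rational.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from the case $N=1$, since $A_j\in\mathcal A$.

For (b), regard a relation as a polynomial in the derivatives with $i\ge1$. Its coefficients lie in $\mathcal A$, so they vanish. They are polynomials in $X,T,u$ and the $D_x^ju$, $j\ge1$, and the exchanged form of the theorem reduces them to relations among $X,T,u$. There are no such relations, because a function with infinitely many poles is not algebraic.

For (c), one direction is (b). Conversely, let $n\alpha$ be a positive integer. By \eqref{rat}, the four functions $u,D_t^nu,D_t^{2n}u,D_t^{3n}u$ lie in $\C(T,e^{kX},e^{cT})$. This field has transcendence degree three, so they are algebraically dependent. Rational $\beta$ is treated in the same way.
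\end{proof}

Part (a) covers the time-fractional and space-time fractional KdV, modified KdV, BBM, Burgers, Fisher, Kawahara and Kuramoto-Sivashinsky equations. For irrational orders, part (b) covers the whole polynomial class considered in Section 2 of \cite{korkmaz}.

\section{Solutions for fractional EW and modified EW equations}
Consider \eqref{E} with $f=u^m$ and $\delta>0$, the sign needed for classical solitary waves. Rescaling $X$ by $\sqrt\delta$ and renaming $\epsilon$ reduces it to
\begin{equation}\label{E1}
(1-D_x^2)D_tu+\epsilon D_xu^m=0 .
\end{equation}
We invert $1-D_x^2$ on the half-line, as Bona and Bryant \cite{bona} did for the classical BBM equation. Let $B$ be the space of continuous functions on $[0,\infty)$ that tend to zero, with the supremum norm.

Put $e_\pm(x)=E_\beta(\pm x^\beta)$, where $E_\beta$ is the Mittag-Leffler function. In the next two paragraphs, primes and convolutions refer to the variable $x$. We use the following standard facts \cite{gkmr}. For continuous $g$, the solutions of $D_xy=\pm y+g$ are $y=y(0)e_\pm\pm e_\pm'*g$. The function $e_-$ decreases from $1$ to $0$. Finally,
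\[
e_+(x)=\frac{e^x}\beta-\chi(x),\qquad
\chi(x)=\frac{\sin\pi\beta}{\pi}\int_0^\infty\frac{e^{-xs}s^{\beta-1}\,ds}{s^{2\beta}-2s^\beta\cos\pi\beta+1},
\]
with $\chi=0$ for $\beta=1$. In particular $\chi$ decreases from $1/\beta-1$ to $0$.

For $g\in B$ define
\[
R_-g=-e_-'*g,\qquad
R_+g=\frac1\beta\int_x^\infty e^{x-y}g(y)\,dy-\chi(x)\int_0^\infty e^{-y}g(y)\,dy+\chi'*g .
\]
These operators map $B$ to $B$, with $\|R_-\|\le1$ and $\|R_+\|\le2/\beta-1$. By the facts above, $(1+D_x)R_-g=g$, $R_-g(0)=0$ and $(1-D_x)R_+g=g$. Put
\[
G=R_-R_+,\qquad K=R_-(R_+-1).
\]
Then $\|G\|,\|K\|\le2/\beta$, the operators $D_xG$ and $D_xK$ are bounded on $B$, and
\begin{equation}\label{GK}
Gg(0)=Kg(0)=0,\qquad(1-D_x^2)Gg=g,\qquad(1-D_x^2)Kg=D_xg ,
\end{equation}
the last identity whenever $D_xg$ is continuous. The kernel of $1-D_x^2$ is spanned by $e_\pm$, so its bounded elements are the multiples of $e_-$.

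\subsection{Bright solution}
Let $A,c\ne0$ and $\xi_0$ be real, and put
\begin{equation}\label{sol}
\varphi=A\sech^{2/(m-1)}(kX-cT-\xi_0),\qquad k=\frac{m-1}2,\qquad A^{m-1}=\frac{(m+1)c}{(m-1)\epsilon}.
\end{equation}
This solves \eqref{E1} when $\alpha=\beta=1$. For $m=2,3$ and $\xi_0=0$ it is the bright soliton formula of \cite{korkmaz}. We seek a solution $u=\varphi+v$ on the strip $\Sigma=[0,\infty)\times[0,T_*]$ with $v=0$ on both axes. Put $\vartheta=2-\alpha-\beta$.

\emph{The residual.} Let $\varrho=(1-D_x^2)D_t\varphi+\epsilon D_x\varphi^m$. By \eqref{avg}, each term is an average of the corresponding classical term. For example,
\[
D_x^2D_t\varphi=\iiint\sigma_1^\beta\,\varphi_{XXT}(\sigma_1^\beta\sigma_2^\beta X,\sigma^\alpha T)\,d\mu_\beta(\sigma_1)\,d\mu_\beta(\sigma_2)\,d\mu_\alpha(\sigma).
\]
In particular $\varrho\in C([0,T_*];B)$. If $\psi$ is a classical derivative of $\varphi$ or $\varphi^m$, then on $\Sigma$
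\[
|\psi(sX,s'T)-\psi(X,T)|\le C(2-s-s'),\qquad 0\le s,s'\le1 .
\]
For $s<1/2$ this holds because $\psi$ is bounded, and for $s\ge1/2$ because $(1+X)|\nabla\psi|$ is bounded. Also $\int(1-\sigma^\beta)\,d\mu_\beta\le\int(1-\sigma)\,d\mu_\beta=1-\beta$. The classical residual is zero, so
\begin{equation}\label{res}
\sup_\Sigma|\varrho|\le C\vartheta
\end{equation}
with $C$ independent of $\alpha,\beta$. The same argument gives this bound on a fixed complex bidisc about the origin, on which $\varrho$ is holomorphic.

\emph{The series.} Define
\begin{equation}\label{iter}
v_0=0,\qquad v_{n+1}=-I_t\Big[G\varrho+\epsilon K\big((\varphi+v_n)^m-\varphi^m\big)\Big].
\end{equation}
Let $\Lambda=2m|\epsilon|(|A|+1)^{m-1}/\beta$. As long as the iterates stay in the unit ball of $B$, induction gives
\[
\|(v_{n+1}-v_n)(t)\|_B\le\frac2\beta\,\sup_\Sigma|\varrho|\;\frac{\Lambda^nt^{(n+1)\alpha}}{\Gamma(1+(n+1)\alpha)},\qquad t^\alpha\le T_* .
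\]
They do stay there if these bounds have sum at most one. For given $\alpha,\beta$ this holds when $T_*$ is small. For given $T_*$ and $\alpha,\beta\ge1/2$, the sum is at most $C\vartheta$ by \eqref{res}, so it holds when $\vartheta$ is small. In both cases $v=\sum_n(v_{n+1}-v_n)$ converges in $C([0,T_*];B)$, vanishes on both axes, and satisfies
\[
D_tv=-G\varrho-\epsilon K(u^m-\varphi^m).
\]
Since $D_xG$ and $D_xK$ are bounded, $D_xv$ is continuous. The product property of Section 2 shows that $D_xu^m$ is continuous. By \eqref{GK}, $u$ is a classical solution of \eqref{E1}.

Let $\tilde u$ be another classical solution with the same values on the axes and with $\tilde u,D_t\tilde u\in C([0,T_*];B)$. Then $D_t(u-\tilde u)+\epsilon K(u^m-\tilde u^m)$ is a bounded element of the kernel of $1-D_x^2$ that vanishes at $x=0$, so it is zero. Hence $\|u-\tilde u\|_B\le CI_t\|u-\tilde u\|_B$, and iteration gives $u=\tilde u$.

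\emph{The lower bound.} Fix $T_*$, and suppose that $\sup_\Sigma|v|/\vartheta\to0$ along a sequence of orders with $0<\vartheta\to0$. By Montel's theorem we may assume that $\varrho/\vartheta$ converges to a holomorphic $\varrho_*$ near the origin. We may also assume that $(1-\alpha)/\vartheta\to\theta\in[0,1]$. As in \eqref{W}, the function
\[
(1-I_x^2)v-\epsilon I_xI_t(u^m-\varphi^m)-I_x^2I_t\varrho
\]
is affine in $X$. By \eqref{avg}, $I_x$ and $I_t$ tend to ordinary integration. Dividing by $\vartheta$, passing to the limit and applying $\partial_X^2\partial_T$ gives $\varrho_*=0$.

Let $U$ be the profile of $\varphi$. The normalized Taylor coefficients of $\varrho$ are the left sides of \eqref{coef}. The classical equation eliminates $a_{n+1}$ and turns them into
\[
\epsilon k(r_j-s_i)b_{n+1}+ck^2s_i(r_jr_{j+1}-1)a_{n+3}.
\]
The integral in \eqref{power} gives $1-r_j=(1-\beta)(H_j+o(1))$ as $\beta\to1$, where $H_j=\sum_{l=1}^j1/l$. The same holds for $s_i$. So $\varrho_*=0$ means that
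\[
\epsilon k\big(\theta H_i-(1-\theta)H_j\big)b_{n+1}=ck^2(1-\theta)(H_j+H_{j+1})a_{n+3},\qquad i+j=n .
\]
Combining $(i,j)=(n,0)$ and $(0,n)$ gives
\[
H_n\big[1-\theta+\theta(H_n+H_{n+1})\big]b_{n+1}=0 .
\]
Hence $b_{n+1}=0$ for all $n\ge1$. Then $U^m$ would be affine, which is false. Thus we have proved:

\begin{theorem}\label{t3}
Let $\varphi$ be given by \eqref{sol}. For all $0<\alpha,\beta\le1$ there is $T_*>0$ such that the series
\[
u=\varphi+\sum_{n\ge0}(v_{n+1}-v_n)
\]
defined by \eqref{iter} converges uniformly on $\Sigma$ to a classical solution of \eqref{E1}. It is the only one with $u,D_tu\in C([0,T_*];B)$ that equals $\varphi$ at $x=0$ and at $t=0$. For any prescribed $T_*$ there is $C$, independent of the orders, such that these statements hold whenever $2-\alpha-\beta\le1/C$, and then
\[
C^{-1}(2-\alpha-\beta)\le\sup_\Sigma|u-\varphi|\le C(2-\alpha-\beta).
\]
\end{theorem}

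\subsection{Singular solution}
Let $0<|\tau|<\beta/(m2^m)$. The map $V\mapsto e_--\tau K(V^m)$ is a contraction of the ball of radius $2$ in $B$, also for complex $\tau$. Its fixed point is holomorphic in $\tau$, and is therefore the sum of the convergent series
\begin{equation}\label{V}
V=\sum_{n\ge0}\tau^nV_n,\qquad V_0=E_\beta(-x^\beta),\qquad V_{n+1}=-K\sum_{n_1+\dots+n_m=n}V_{n_1}\cdots V_{n_m}.
\end{equation}
We have $V(0)=1$. The function $D_xV$ is continuous, and hence so is $D_xV^m$. By \eqref{GK}, $(1-D_x^2)V=-\tau D_xV^m$. For real $\tau$, substitution of $u=\Theta(t)V(x)$ shows that \eqref{E1} holds if
\begin{equation}\label{Th}
D_t\Theta=\lambda\Theta^m,\qquad\lambda=\epsilon/\tau,\qquad\Theta(0)=A>0 .
\end{equation}
This Volterra problem has a unique local solution, which continues as long as it stays bounded.

Let $\lambda>0$, and suppose that $\Theta$ exists on $[0,t_1]$. There $\Theta$ is positive and
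\[
\Theta(t)\ge Y(t):=A+\frac{\lambda t_1^{\alpha-1}}{\Gamma(\alpha)}\int_0^t\Theta^m,\qquad
Y'\ge\frac{\lambda t_1^{\alpha-1}}{\Gamma(\alpha)}Y^m .
\]
Integration gives $t_1^\alpha\le\Gamma(\alpha)/((m-1)\lambda A^{m-1})$.

Let $\lambda<0$. For $\alpha<1$, Vergara and Zacher \cite[Section 7]{vz} showed that the solution of \eqref{Th} is global and lies between two positive multiples of $(1+t^{\alpha/m})^{-1}$. For $\alpha=1$ it is explicit, global and tends to zero. Thus we have proved:

\begin{theorem}\label{t4}
For all $0<\alpha,\beta\le1$, $A>0$ and real $\tau$ with $0<|\tau|<\beta/(m2^m)$, the function $u=\Theta(t)V(x)$ given by \eqref{V} and \eqref{Th} is a classical solution of \eqref{E1} that vanishes as $x\to\infty$. If $\epsilon\tau>0$, it becomes unbounded at a finite time $t_*$ with
\[
t_*^\alpha\le\frac{\tau\,\Gamma(\alpha)}{(m-1)\epsilon A^{m-1}} .
\]
If $\epsilon\tau<0$, it exists on the whole quadrant and tends to zero uniformly as $t\to\infty$.
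\end{theorem}

\section{Conclusion}
For the space-time fractional EW and modified EW equations with the MRLD, the fractional complex transform admits no nonconstant continuous solution. For hyperbolic and elliptic profiles the obstruction does not depend on the equation, since it comes from algebraic independence of the fractional derivatives. The bright soliton formula nevertheless approximates an exact solution, with an error of order exactly $2-\alpha-\beta$. The exact solutions obtained here are built from convergent series and are not in closed form. The behaviour of the bright solution for large times at fixed fractional orders remains open.

\end{document}
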